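\documentclass[oneside,reqno]{amsart}

\usepackage[totalheight=20 true cm, totalwidth=15 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\ok}{\overline{k}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Xh}{\mathcal{X}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tX}{\widetilde{X}}
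\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\loc}{\mathbf{Loc}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\alg}{\mathrm{alg}}

\title[Realization of proalgebraic fundamental groups]{On the realization of affine group schemes and motivic Galois groups as proalgebraic fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deninger's proalgebraic fundamental group of a topological space was introduced in the hope of realizing motivic Galois groups topologically.

We determine all connected affine group schemes over $\QQ$ that are the proalgebraic fundamental group of a compact Hausdorff space. We show that a motivic Galois group is never the proalgebraic fundamental group of a topological space, but that its identity component always has a central extension which is. The corresponding compact space also computes the cohomology of this group. Under a standard hypothesis, which is known for motives of abelian type, we realize mixed motives over $\QQ$ as complex local systems on a compact space whose connected finite coverings correspond to the number fields.
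\end{abstract}

\maketitle

To a field $F$ of characteristic zero containing all roots of unity, Kucharczyk and Scholze \cite{KS} attached a compact Hausdorff space $X_F$ whose \'etale fundamental group is the absolute Galois group $\gal_F$. Deninger \cite{D} proposed to look for a similar realization of the motivic Galois group. For this purpose he introduced the proalgebraic fundamental group $\pi_k(X)$ of a connected pointed space $X$, the Tannakian dual of its category of local systems of finite dimensional $k$-vector spaces. Deninger and Wibmer \cite{DW} computed $\pi_k(X_F)$. Its identity component is commutative. The unipotent part accounts for the Kummer motives, while the multiplicative part is a large pro-torus without apparent motivic meaning. They suggested that there should be a better space, mapping to $X_F$, whose proalgebraic fundamental group is closely related to the whole motivic Galois group. How close such a relation can be was left open, as was the underlying question of which group schemes occur as $\pi_k(X)$. Fundamental groups of complex varieties do not help here, since they only reach the kernel of the map to the motivic Galois group of the base field, cf.\ \cite{Jac}.

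Our main result, Theorem \ref{main}, solves the realization problem for connected groups and compact spaces. A connected affine group scheme $G$ over $\QQ$ is the proalgebraic fundamental group of a compact Hausdorff space if and only if its semisimple part is simply connected and there is an isomorphism of Galois modules
\[
\Hom(G_{\oQ},\GG_m)\cong\Hom(G,\GG_a)\otimes_\ZZ\oQ^\times .
\]
The space can then be chosen such that its cohomology with values in any local system is the cohomology of $G$. In particular, the pro-torus found in \cite{DW} is forced by the unipotent part.

For motives, the outcome is as follows. An exact realization is impossible, for every base field $F\subseteq\C$, every coefficient field and every connected topological space, compact or not (Theorem \ref{nogo}). However, for the identity component $G$ of the motivic Galois group the obstruction is only central. If $F$ is countable and algebraically closed, we construct a compact space $\Xh$ such that $\pi_k(\Xh)$ is a central extension of $G_k$ and
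\[
H^q(\Xh,\Lh_M)\cong H^q(G_k,M)\oplus H^{q-1}(G_k,M)
\]
for the local system $\Lh_M$ of any mixed motive $M$ and all $q$ (Theorem \ref{closed}). This space lies over the solenoid $\QQ\backslash\Ad$ and its fibre maps onto $X_F$. These results are unconditional. If the motivic Galois group of $F$ is connected, as expected, the groups on the right are the $\Ext$-groups of mixed motives. For subfields $F$ of $\oQ$, including $F=\QQ$, we obtain a compact space with \'etale fundamental group $\gal_F$ on which the mixed motives over $F$ with complex coefficients form a full Tannakian subcategory of the local systems (Theorem \ref{arith}). Here we assume two properties of the motivic Galois group which are also used in \cite{DW}, and we do not obtain a central kernel in general. The two properties follow from the Hodge conjecture and are known for mixed motives with graded pieces of abelian type. All our spaces are built from the groups and depend on choices. They do not provide an independent construction of motives.

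Several ideas have precedents. Simple connectedness of proalgebraic completions of discrete groups, and the role of superrigidity for these completions, appear in \cite{BLMM}. Our notion of asphericity is modelled on the algebraically good groups of \cite{KPT}, and our way of killing cohomology is a finite version of Dror's acyclic tower \cite{Dr}. Letting a torus act along a nilpotent group is familiar from the theory of solvmanifolds \cite{Aus}. Lifting Galois representations through tori goes back to Tate, see \cite{P}.

The article is organized as follows. Section \ref{sec:1} contains generalities and the necessity of the two conditions above. In Section \ref{sec:2} we attach spaces to unipotent and to semisimple groups. The latter case rests on Margulis' superrigidity theorem and on the cohomology of $S$-arithmetic groups. In Section \ref{sec:3} we assemble these spaces and prove the realization theorem. Section \ref{sec:4} contains the negative results on motivic Galois groups and Section \ref{sec:5} the positive ones.

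\medskip

\noindent{\bf Conventions.} The letter $k$ denotes a field of characteristic zero, and $\ok\supseteq\oQ$ is an algebraic closure. As in \cite{DW}, a $k$-group is an affine group scheme over $k$ and a quotient map is a faithfully flat morphism. A $k$-group is algebraic if it is of finite type, and unipotent or reductive if all its algebraic quotients are. Profinite groups are regarded as $k$-groups. Representations may be infinite dimensional, but $\Rep(G)$ is the category of finite dimensional ones. We put $Y(G)=\Hom(G,\GG_a)$ and $X^*(G)=\Hom(G_{\ok},\GG_m)$. For a $\QQ$-vector space $V$, let $A_V$ be the commutative unipotent $\QQ$-group with $Y(A_V)=V$, and let $T_V^k$ be the $k$-group of multiplicative type with $X^*(T^k_V)=V\otimes_\ZZ\ok^\times$. We write $T_V=T_V^\QQ$, so that $(T_V)_k$ is a quotient of $T^k_V$. A \emph{continuum} is a connected compact Hausdorff space. Spaces are pointed, base points are omitted from the notation, and $\pi(X)=\pi_\QQ(X)$. Cohomology of spaces is sheaf cohomology.

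\section{Local systems on continua}\label{sec:1}

In this section we collect the formal properties of $\pi_k$ that we need, and we derive two conditions which $\pi(X)^0$ satisfies for every continuum $X$.

\subsection{Limits and torsors}

Let $\loc_k(X)=\Rep(\pi_k(X))$ be the category of local systems on a connected space $X$. We use the following results from \cite[Theorems 3.6, 4.1, 4.3 and Proposition 4.4]{D} without further mention. The group of components of $\pi_k(X)$ is $\pi_1^{\et}(X)$, and $\pi_k(X)^0$ is the limit of the groups $\pi_k(X')$ over the connected finite coverings $X'\to X$. For a CW complex, $\pi_k(X)$ is the proalgebraic completion $\pi_1(X)^{\alg}$. The functor $\pi_k$ commutes with cofiltered limits of continua. Finally,
\[
Y(\pi_k(X))=H^1(X,k)\qquad\text{and}\qquad\Hom(\pi_k(X),\GG_m)=H^1(X,k^\times).
\]
It follows that for a continuum $X$, the limit of its connected finite coverings is a continuum with proalgebraic fundamental group $\pi_k(X)^0$. Every continuum is a cofiltered limit of connected finite complexes \cite[Chapter X, \S 10]{ES}.

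\begin{lemma}\label{basic}
Let $X$ be a continuum.
\begin{enumerate}[\rm(i)]
\item If $k'/k$ is algebraic, then $\pi_{k'}(X)=\pi_k(X)_{k'}$. If $k'/k$ is finite, this holds for every connected space.
\item The functor $\pi_k$ commutes with arbitrary products of continua.
\item For an algebraic $k$-group $L$, the morphisms $\pi_k(X)\to L$ correspond bijectively to the isomorphism classes of pointed torsors on $X$ under the discrete group $L(k)$. A pointed torsor has no non-trivial automorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k'/k$ finite, a local system over $k'$ is the same as a local system over $k$ with an action of $k'$. This gives the second part of (i). Now write $X=\varprojlim K_j$ with finite complexes $K_j$. The first part follows because a finite dimensional representation of $\pi_1(K_j)$ over $k'$ is defined over a finite extension of $k$. Assertion (ii) follows from $(\Gamma\times\Gamma')^{\alg}=\Gamma^{\alg}\times\Gamma'^{\alg}$ by passing to limits. By compactness, torsors on $X$ and their isomorphisms come from some $K_j$. So both sets in (iii) equal $\varinjlim\Hom(\pi_1(K_j),L(k))$. An automorphism of a torsor is a section of a covering of $X$, and hence is determined by its value at one point.
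\end{proof}

\subsection{Aspherical continua}

On compact Hausdorff spaces, cohomology commutes with filtered colimits of sheaves and takes cofiltered limits of spaces to colimits. The K\"unneth formula and proper base change are also available, see \cite{Br}.

Let $X$ be a continuum and $\phi\colon\pi_k(X)\to G$ a morphism. A finite dimensional representation $M$ of $G$ defines a local system $\Lh_M$. We extend the exact functor $M\mapsto\Lh_M$ to all representations by taking colimits. By universality of derived functors, there is a morphism of $\delta$-functors
\[
c^q\colon H^q(G,M)\longrightarrow H^q(X,\Lh_M).
\]

\begin{lemma}\label{crit}
Let $n\geq1$. The maps $c^q$ are bijective for all $M$ and all $q\leq n$ if and only if $H^0(X,\Lh_{k[G]})=k$ and $H^q(X,\Lh_{k[G]})=0$ for $1\leq q\leq n$. If $\phi$ is an isomorphism, this holds for $n=1$.
\end{lemma}
\begin{proof}
Direct sums of copies of $k[G]$ are injective and every representation embeds into one. So the first assertion follows by dimension shifting. For the second, note that $H^1(X,\Eh)$ classifies extensions of the constant sheaf $k$ by $\Eh$. These split locally, so they are local systems if $\Eh$ is one.
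\end{proof}

We call $X$ \emph{aspherical} if for $\phi=\operatorname{id}$ all the maps $c^q$ are bijective, for every $k$. By Lemmas \ref{basic} and \ref{crit}, it suffices to check this for algebraically closed $k$, and products and cofiltered limits of aspherical continua are aspherical.

\subsection{Admissible groups}

We need the Levi decomposition, cf.\ \cite{HM}, in the following form.

\begin{lemma}\label{levi}
Let $G$ be a $\QQ$-group with unipotent radical $U$ and let $\Pi$ be a reductive closed subgroup. Then $G=U\rtimes R$ for a closed subgroup $R$ containing $\Pi$.
\end{lemma}
\begin{proof}
For algebraic $G$ this is Mostow's theorem \cite{Mo}. In general, consider the closed subgroups $R\supseteq\Pi$ for which $\QQ[G/U]\to\QQ[R]$ is injective. By Zorn's lemma there is a minimal one. If $R\cap U\neq1$, choose an algebraic quotient of $R$ in which $R\cap U$ has non-trivial image. This image is the unipotent radical, and the preimage of a Levi subgroup containing the image of $\Pi$ contradicts minimality.
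\end{proof}

Let $G=U\rtimes R$ be a connected $\QQ$-group. If a profinite group $\Pi$ acts on $G$, we apply the lemma to $G\rtimes\Pi$ and take $R$ to be $\Pi$-stable. Write $R=\varprojlim R_i$ with algebraic quotients $R_i$. Let $H=\varprojlim H_i$ be the derived group and $Z$ the connected centre of $R$. Let $\tH$ be the limit of the simply connected covers $\tH_i$ of the $H_i$. It is a product of simply connected almost $\QQ$-simple algebraic groups. The morphism $\tH\times Z\to R$ is a quotient map with central kernel, and
\[
X^*(G)\subseteq X^*(Z)\subseteq X^*(G)\otimes\QQ .
\]
We call $G$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] the morphism $\tH\to H$ is an isomorphism, and
\item[(A2)] the $\gal_\QQ$-modules $X^*(G)$ and $Y(G)\otimes_\ZZ\oQ^\times$ are isomorphic.
\end{enumerate}
We say \emph{$\Pi$-admissible} if the isomorphism in (A2) can be chosen $\Pi$-equivariant. By (A2), the group $X^*(G)$ is divisible, hence equal to $X^*(Z)$. So an admissible group has the form
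\begin{equation}\label{form}
G=U\rtimes(H\times T_V)\qquad\text{with } V=Y(G).
\end{equation}

\begin{prop}\label{nec}
For every continuum $X$ the group $\pi(X)^0$ is admissible.
\end{prop}
\begin{proof}
We may assume that $G=\pi(X)$ is connected, so that all finite coverings of $X$ are trivial. Then $H^1(X,\mu)=0$ for the group $\mu\subset\oQ^\times$ of roots of unity. Since $\mu$ is a direct summand of the abelian group $\oQ^\times$ and the quotient is a $\QQ$-vector space, we get Galois equivariant isomorphisms
\[
X^*(G)=H^1(X,\oQ^\times)\xrightarrow{\sim}H^1(X,\oQ^\times/\mu)=H^1(X,\QQ)\otimes_\ZZ\oQ^\times .
\]
This is (A2).

Next we show that every morphism $f\colon G\to L$ to an algebraic group lifts through every central isogeny $\widetilde L\to L$. The morphism $f$ is induced by a map from $X$ to a finite complex $K$ and a homomorphism $\pi_1(K)\to L(\QQ)$. The preimage in $\widetilde L(\oQ)$ of the image of $\pi_1(K)$ is finitely generated and linear. By Malcev's theorem it is residually finite, so it has a subgroup of finite index which injects into $L(\QQ)$. Thus the homomorphism lifts to $\widetilde L(\oQ)$ on the fundamental group of a finite covering $K'$ of $K$. As $X\to K$ factors through $K'$, Lemma \ref{basic}~(i) gives a lift of $f$ over $\oQ$. It is unique since $G$ is connected, and hence defined over $\QQ$.

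Apply this to the adjoint groups of the $H_i$. We obtain a morphism $G\to\tH$, and by uniqueness the composition $\tH\to H\subseteq G\to\tH$ is the identity. This proves (A1).
\end{proof}

\section{Spaces attached to unipotent and semisimple groups}\label{sec:2}

In this section we construct the two kinds of spaces from which all others will be assembled.

\subsection{Unipotent groups}

For a unipotent algebraic $\QQ$-group $N$ set $[N]=N(\QQ)\backslash N(\Ad)$, where $\Ad$ is the ring of ad\`eles. For a general unipotent $\QQ$-group $N$ let $[N]$ be the limit of the spaces attached to its algebraic quotients. For example, $[A_V]$ is the Pontrjagin dual of $V$.

\begin{prop}\label{unip}
The space $[N]$ is an aspherical continuum, and
\[
\pi_k([N])=N_k\times T^k_{Y(N)},
\]
functorially in $N$ and $k$. If $N$ is algebraic, the projection $\pi([N])\to N$ corresponds to the torsor $N(\Ad)\to[N]$, and $H^q([N],\Lh_M)=H^q(N,M)$ for all representations $M$ of $N$.
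\end{prop}
\begin{proof}
We may assume that $N$ is algebraic. Let $C$ be a compact open subgroup of $N(\Ad_f)$ and put $\Lambda=N(\QQ)\cap C$. By strong approximation, $N(\Ad)/C=N(\QQ)\times^\Lambda N(\RR)$. The groups $\Lambda$ are cofinal among the arithmetic subgroups of $N(\QQ)$. So $[N]$ is the limit of the nilmanifolds $\Lambda\backslash N(\RR)$, and $\pi_k([N])=\varprojlim\Lambda^{\alg}$ is connected and nilpotent. It is therefore the product of a unipotent group and a pro-torus. The first factor is $N_k$, since this is the Malcev completion of every $\Lambda$. This also identifies the torsor. Characters of finite order die in the limit, so the second factor has character module
\[
\varinjlim\Hom(\Lambda,\ok^\times)=\varinjlim\Hom(\Lambda,\ZZ)\otimes\ok^\times=Y(N)\otimes_\ZZ\ok^\times .
\]
It suffices to check asphericity for $k=\ok$ and irreducible representations, that is, for characters $\chi$. For $\chi=1$ it is Nomizu's theorem $H^*(\Lie N,k)=H^*(\Lambda,k)$, see \cite{N}. For $\chi\neq1$ both sides vanish. On the group side this is because the pro-torus has no invariants. On the other side $H^*(\Lambda,\chi)=0$, by induction along a central series of $\Lambda$ with infinite cyclic factors. The last formula follows because a pro-torus has no higher cohomology.
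\end{proof}

\subsection{Semisimple groups}

Let $H$ be a simply connected almost $\QQ$-simple algebraic group. Choose a set $S$ of three primes $p$ such that $H$ splits over $\QQ_p$, and fix an embedding of $H$ into some $\mathrm{GL}_n$. We use the following known results.

\begin{theo}\label{known}
Let $\Gamma$ be a subgroup of finite index of $H(\ZZ[S^{-1}])$.
\begin{enumerate}[\rm(i)]
\item The group $\Gamma$ is finitely presented and Zariski dense in $H$.
\item Every finite dimensional representation of $\Gamma$ over $k$ agrees on a subgroup of finite index with a representation of $H_k$.
\item For $M\in\Rep(H_\C)$ and $q\leq2$, restriction is an isomorphism from the continuous cohomology $H^q_{\mathrm{ct}}(H(\RR),M)$ to $H^q(\Gamma,M)$.
\end{enumerate}
\end{theo}

For (i) see \cite{BS} and \cite[Chapter I, \S 3.2]{Ma}. Part (ii) is Margulis' superrigidity theorem \cite[Chapter VIII, Theorem B]{Ma}. Part (iii) holds for all $q<\sum_{p\in S}\operatorname{rk}_{\QQ_p}H$. For anisotropic $H$ it is contained in \cite[Chapter XIII, \S 3]{BW}. For congruence subgroups of arbitrary $H$ it follows from \cite[Theorem 1]{BFG}. This covers the isotropic case, because there the $S$-congruence kernel is trivial, by \cite{R} and \cite[\S 3.5 and Theorems 2, 3]{PR}. We only need (iii) to make our spaces aspherical.

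By (ii) we have $H^1(\Gamma,M)=0$ for $M\in\Rep(H)$. By (iii) and Wigner's lemma, $H^2(\Gamma,M)=0$ if $M^H=0$. Also by (iii), restriction to a subgroup of finite index is bijective on $H^2(-,\QQ)$.

By a \emph{model} of $H$ we mean a finitely presented group $\Delta$ with a homomorphism $\Delta\to H(\QQ)$ with Zariski dense image, such that every subgroup $\Delta'$ of finite index has property (ii) of Theorem \ref{known} and satisfies $H^2(\Delta',M)=0$ for all $M\in\Rep(H)$.

\begin{lemma}\label{model}
Models of $H$ exist. Subgroups of finite index of models, and extensions of models by finite kernels, are again models.
\end{lemma}
\begin{proof}
We begin with an observation. Let $\delta$ be a finite dimensional representation of a finitely generated group $\Delta$, and let $D$ be a normal subgroup with $\delta(D)$ finite. Since $\delta(\Delta)$ is residually finite, there is a subgroup $\Delta'$ of finite index such that $\delta$ is trivial on $\Delta'\cap D$. So property (ii) passes to extensions by finite kernels. So does the vanishing of $H^2$, since the coefficients are $\QQ$-vector spaces. The case of subgroups is clear.

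For the existence, take $\Gamma$ as in Theorem \ref{known}. Choose classes $e_1,\ldots,e_r\in H^2(\Gamma,\ZZ)$ which form a basis of $H^2(\Gamma,\QQ)$, and let $\Delta$ be the central extension of $\Gamma$ by $\ZZ^r$ which they define. A subgroup $\Delta'$ of finite index is a central extension of some $\Gamma'\subseteq\Gamma$ by some $D\subseteq\ZZ^r$, both of finite index. With $E=\Hom(D,\QQ)$, the transgression $E\to H^2(\Gamma',\QQ)$ is bijective. Consider the spectral sequence
\[
E_2^{ab}=H^a(\Gamma',M)\otimes\textstyle\bigwedge^bE\Longrightarrow H^{a+b}(\Delta',M).
\]
If $M^H=0$, all terms with $a\leq2$ vanish. If $M=\QQ$, the terms with $a=1$ vanish, $d_2\colon E_2^{01}\to E_2^{20}$ is bijective, and $d_2\colon E_2^{02}\to E_2^{21}$ is the injection $\bigwedge^2E\to E\otimes E$. Hence $H^1(\Delta',M)=H^2(\Delta',M)=0$ for all $M\in\Rep(H)$.

Now let $\delta$ be a finite dimensional representation of $\Delta'$ and let $L$ be the Zariski closure of its image. After shrinking $\Delta'$, the group $L$ is connected. It is equal to its derived group, because $\Delta'$ has finite abelianization. The quotient of $L$ by its centre receives a Zariski dense homomorphism from $\Gamma'$, so it is semisimple by Theorem \ref{known}~(ii). Thus $L$ is semisimple, and the central subgroup $\delta(D)$ is finite. The observation and Theorem \ref{known}~(ii) now give property (ii) for $\Delta'$.
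\end{proof}

\begin{lemma}\label{kill}
Let $K$ be a connected finite $2$-complex such that $\pi_1(K)$ is a model of $H$. Let $M\in\Rep(H)$ be irreducible and $e\in H^2(K,\Lh_M)$. Then there is a map $f\colon K'\to K$ from a connected finite $2$-complex such that $f^*e=0$ and $\pi_1(K')\to\pi_1(K)\to H(\QQ)$ is a model.
\end{lemma}
\begin{proof}
We may assume $e\neq0$. Put $\Delta=\pi_1(K)$. A cellular cocycle for $e$ takes values in a finitely generated $\ZZ[\Delta]$-submodule $M_0$ of $M$. Let $K_1\to K$ be the fibration with fibre $K(M_0,1)$ which has this cocycle as twisted Postnikov invariant. Then $e$ vanishes on $K_1$, and we have an exact sequence
\[
\pi_2(K)\xrightarrow{\ \partial\ }M_0\longrightarrow\pi_1(K_1)\longrightarrow\Delta\longrightarrow1,
\]
where $\partial$ is evaluation of $e$. The kernel of $H^2(K,\Lh_M)\to\Hom(\pi_2(K),M)$ is $H^2(\Delta,M)=0$, so $\partial\neq0$. By Zariski density $M$ is a simple $\QQ[\Delta]$-module, hence spanned by the image of $\partial$. The cokernel of $\partial$ is therefore a torsion group. Being finitely generated over $\ZZ[\Delta]$, it is killed by some integer $n\geq1$. But $M_0/nM_0$ is finite, since $M_0$ is torsion-free of finite rank. So $\pi_1(K_1)$ is a model by Lemma \ref{model}. A finite presentation of it gives a finite $2$-complex $K'$ with a map $K'\to K_1$ which is an isomorphism on $\pi_1$.
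\end{proof}

For a profinite group $\Pi$, a \emph{$\Pi$-continuum} is a continuum with a continuous action of $\Pi$ fixing the base point.

\begin{prop}\label{ss}
Let $H$ be a product of simply connected almost $\QQ$-simple algebraic groups, with an action of a profinite group $\Pi$. There is a $\Pi$-continuum $B_H$ with equivariant isomorphisms $\pi_k(B_H)\cong H_k$, compatible in $k$. It is a cofiltered limit of finite complexes on which $\Pi$ acts through finite quotients. If $\Pi=1$, it can be chosen aspherical.
\end{prop}
\begin{proof}
The group $\Pi$ permutes the almost simple factors with finite orbits. By Lemma \ref{basic}~(ii) we may assume that there is only one orbit.

First let $\Pi=1$. Start with a finite $2$-complex $K_0$ whose fundamental group is a model of $H$. A finite complex has countably many finite coverings, and there are countably many pairs $(M,e)$ as in Lemma \ref{kill}, up to isomorphism. By Lemmas \ref{model} and \ref{kill} and a diagonal enumeration, we find a tower $K_0\leftarrow K_1\leftarrow\cdots$ of finite $2$-complexes with the following properties. Each $\pi_1(K_n)\to H(\QQ)$ is a model. Every finite covering of $K_n$, and every class in $H^2(K_n,\Lh_M)$ with $M$ irreducible, becomes trivial on some $K_m$. Put $B_H=\varprojlim K_n$.

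The morphism $\pi_k(B_H)=\varprojlim\pi_1(K_n)^{\alg}\to H_k$ is a quotient map by Zariski density. Every finite dimensional representation of $\pi_1(K_n)$ comes from $H_k$ after pullback to some $\pi_1(K_m)$. So the morphism is an isomorphism. By construction $H^q(B_H,\Lh_M)=0$ for $q\geq2$ and $M\in\Rep(H)$. Every object of $\Rep(H_k)$ is a direct summand of some $M\otimes k$, so $B_H$ is aspherical.

In general $\Pi$ acts on $H$ through a finite quotient $\Phi$. Take a product of groups as in Theorem \ref{known}, one in each factor and all with the same $S$, and let $\Gamma$ be the intersection of its $\Phi$-translates. It has finite index in the product, so it has properties (i) and (ii) of that theorem. Choose finitely many generators of $\Gamma$ and form a wedge of circles with a free $\Phi$-orbit of circles for each of them. Attach free orbits of $2$-cells for a finite set of defining relations. This gives a finite pointed $\Phi$-complex with fundamental group $\Gamma$. The action lifts to the coverings which belong to characteristic subgroups of finite index. Their limit $B_H$ satisfies $\pi_k(B_H)=H_k$ as before.
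\end{proof}

\section{The realization theorem}\label{sec:3}

The goal of this section is the converse of Proposition \ref{nec}.

\begin{theo}\label{main}
For a connected $\QQ$-group $G$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item There is a continuum $X$ with $G\cong\pi(X)^0$.
\item The group $G$ is admissible.
\item There is an aspherical continuum $X$ with $G\cong\pi(X)$.
\end{enumerate}
\end{theo}

By Lemma \ref{basic}~(i), this also determines the groups $\pi_k(X)^0$ for all $k\subseteq\oQ$. It remains to prove that (ii) implies (iii). We prove a more precise statement, which includes transcendental coefficients and group actions. For $G$ as in \eqref{form} put
\[
G^k=U_k\rtimes(H_k\times T_V^k),
\]
where $T^k_V$ acts through $(T_V)_k$. Thus $G^\QQ=G$.

\begin{prop}\label{real}
Let $G$ be a $\Pi$-admissible $\QQ$-group. There is a $\Pi$-continuum $X$ with equivariant isomorphisms $\pi_k(X)\cong G^k$ for all $k$. If $\Pi=1$, it can be chosen aspherical.
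\end{prop}

\subsection{Construction of the space}\label{constr}

Put $R=H\times T_V$, and write $G=\varprojlim G_i$ with $\Pi$-equivariant algebraic quotients $G_i=U_i\rtimes R_i$. Decompose $\mathfrak u=\Lie U_i$ as an $R_i$-module into $\mathfrak u^{R_i}\oplus\mathfrak m$. Since $[\mathfrak u^{R_i},\mathfrak m]\subseteq\mathfrak m$, the subalgebra generated by $\mathfrak m$ is an ideal. Let $W_i\subseteq U_i$ be the corresponding normal subgroup of $G_i$ and put $N_i=U_i/W_i$. Then
\begin{equation}\label{noinv}
Q_i:=G_i/W_i=R_i\times N_i,\qquad Y(N_i)=Y(G_i),\qquad Y(W_i)^{R_i}=0 .
\end{equation}
The last equation holds because the abelianization of $\Lie W_i$ is a quotient of $\mathfrak m$. The group $N=\varprojlim N_i$ satisfies $Y(N)=V$. By Propositions \ref{unip} and \ref{ss}, the continuum
\[
B=B_H\times[N]\qquad\text{has}\qquad\pi_k(B)=H_k\times T_V^k\times N_k .
\]
In particular $\pi(B)=R\times N=\varprojlim Q_i=:Q$. This is where (A2) is used: the pro-torus which comes with $[N]$ is exactly the one that $G$ requires.

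Let $P_i\to B$ be the pointed $R_i(\QQ)$-torsor which belongs to $\pi(B)\to R_i$. We let groups act on torsors from the left. Using the maps $P_i\to B\to[N_i]$ and $U_i(\Ad)\to[N_i]$, we define
\[
\tX_i=P_i\times_{[N_i]}U_i(\Ad)\qquad\text{and}\qquad X_i=G_i(\QQ)\backslash\tX_i .
\]
Here $vr\in U_i(\QQ)\rtimes R_i(\QQ)$ acts by $(y,u)\mapsto(ry,\,v\,rur^{-1})$. This makes sense because $R_i$ acts trivially on $N_i$. Let $p_i\colon X_i\to B$ be the projection.

\begin{lemma}\label{triv}
The map $\tX_i\to X_i$ is a $G_i(\QQ)$-torsor. Every point of $B$ has an open neighbourhood $O$ with a homeomorphism $p_i^{-1}(O)\cong O\times[W_i]$ over $O$, under which this torsor is induced from the $W_i(\QQ)$-torsor $O\times W_i(\Ad)$. In particular, $X_i$ is a continuum.
\end{lemma}
\begin{proof}
The map $N_i(\Ad)\to[N_i]$ is a covering, and $U_i\to N_i$ has a section as a morphism of schemes. So for small $O$ the map $O\to[N_i]$ has a continuous lift $\sigma\colon O\to U_i(\Ad)$, and $P_i$ has a section $y$ over $O$. The map $(b,w)\mapsto(y(b),w\sigma(b))$ is a $W_i(\QQ)$-equivariant embedding of $O\times W_i(\Ad)$ into $\tX_i$. Its image is open because $N_i(\QQ)$ is discrete in $N_i(\Ad)$. The translates of the image under $G_i(\QQ)/W_i(\QQ)=R_i(\QQ)\times N_i(\QQ)$ are disjoint and cover the preimage of $O$. This proves the lemma.
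\end{proof}

The base point of $P_i$ and $1\in U_i(\Ad)$ give a base point of $\tX_i$, and so a morphism $\pi(X_i)\to G_i$. The induced $Q_i(\QQ)$-torsor is the pullback of the torsor $P_i\times_{[N_i]}N_i(\Ad)$ on $B$. Hence this morphism lifts $\pi(X_i)\to\pi(B)\to Q_i$. Since pointed torsors have no automorphisms, the $P_i$ form a projective system, and so do the $X_i$. Put $X=\varprojlim X_i$. We obtain morphisms
\begin{equation}\label{phi}
\phi\colon\pi_k(X)\longrightarrow G_k\times_{Q_k}\pi_k(B)=G^k .
\end{equation}

The construction is $\Pi$-equivariant. Indeed, $B$ is a limit of finite complexes $K_j$ on which $\Pi$ acts through finite quotients; for $[N]$ use $\Pi$-stable lattices. The torsor $P_i$ comes from a homomorphism $\pi_1(K_j)\to R_i(\QQ)$. This homomorphism has finitely many $\Pi$-conjugates and they agree in the limit, so it is equivariant for large $j$. Thus the action on $B$ lifts uniquely to a continuous action on $P_i$ which fixes the base point and is compatible with the action on $R_i(\QQ)$. Together with the action on $U_i(\Ad)$, this makes $X$ a $\Pi$-continuum and $\phi$ equivariant.

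\subsection{Local systems on the space}

\begin{lemma}\label{direct}
For every representation $M$ of $G_i$ there are natural isomorphisms
\[
R^qp_{i*}\Lh_M\cong\Lh_{H^q(W_i,M)} .
\]
In particular, $Rp_{i*}\Lh_{\QQ[G_i]}=\Lh_{\QQ[Q_i]}$ and $R^1p_{i*}\QQ=\Lh_{Y(W_i)}$.
\end{lemma}
\begin{proof}
By proper base change, Lemma \ref{triv} and Proposition \ref{unip}, the stalks of $R^qp_{i*}\Lh_M$ are $H^q(W_i,M)$. So the natural map $\Lh_{M^{W_i}}\to p_{i*}\Lh_M$ is an isomorphism. Injective representations of $G_i$ remain injective on the normal subgroup $W_i$. Hence both sides of the asserted formula are $\delta$-functors which vanish on injectives in positive degrees. As they agree in degree zero, they are isomorphic.
\end{proof}

The fibre $[W_i]$ carries many local systems of rank one. The next lemma shows that the monodromy along $B$ removes all the non-trivial ones.

\begin{lemma}\label{fibre}
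Let $k=\ok$. Every $\Eh\in\loc_k(X_i)$ is a successive extension of pullbacks of local systems on $B$.
\end{lemma}
\begin{proof}
We drop the index $i$ from $p_i$ and $W_i$. Let $b\in B$ and choose $p^{-1}(O)\cong O\times[W]$ as in Lemma \ref{triv}. An isomorphism of local systems on the compact set $p^{-1}(b)$ extends to a neighbourhood. So after shrinking $O$, the restriction of $\Eh$ to $O\times[W]$ is a pullback from $[W]$.

By Proposition \ref{unip}, the simple constituents of $\Eh|_{p^{-1}(b)}$ have rank one. They form a finite subset $C_b$ of $H^1(p^{-1}(b),k^\times)=(R^1p_*k^\times)_b$. By the previous paragraph, the $C_b$ are the stalks of a locally constant subsheaf of sets of $R^1p_*k^\times$. Since $\pi_k(B)$ is connected, this subsheaf is constant. So every element of $C_b$ extends to a global section of $R^1p_*k^\times$.

Let $\mu\subset k^\times$ be the group of roots of unity. As $H^1([W],\mu)=0$, the sheaf $R^1p_*k^\times$ embeds into
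\[
R^1p_*(k^\times/\mu)=\Lh_{Y(W)}\otimes_\QQ k^\times/\mu .
\]
The latter has global sections $Y(W)^{Q_i}\otimes k^\times/\mu$, which is zero by \eqref{noinv}. Hence $\Eh$ is unipotent on every fibre. If $\Eh\neq0$, it follows that $p_*\Eh$ is a non-zero local system. The map $p^*p_*\Eh\to\Eh$ is injective, and we conclude by induction on the rank.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real} and Theorem \ref{main}]
We show that \eqref{phi} is an isomorphism. By Lemma \ref{basic}~(i) we may assume $k=\ok$. Choosing a complement of $V\otimes\oQ^\times$ in the $\QQ$-vector space $V\otimes k^\times$, we can write $\pi_k(B)=Q_k\times D$ and $G^k=G_k\times D$ with a pro-torus $D$. Lemma \ref{direct} and the projection formula give
\begin{align*}
H^q(X,\Lh_{k[G^k]})&=\varinjlim_iH^q\big(X_i,\Lh_{\QQ[G_i]}\otimes_\QQ p_i^*\Lh_{k[D]}\big)\\
&=\varinjlim_iH^q\big(B,\Lh_{\QQ[Q_i]}\otimes_\QQ\Lh_{k[D]}\big)=H^q(B,\Lh_{k[\pi_k(B)]}).
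\end{align*}
By Lemma \ref{crit}, the last group is $k$ for $q=0$ and zero for $q=1$. By the same lemma, $c^q\colon H^q(G^k,M)\to H^q(X,\Lh_M)$ is bijective for all $M$ and $q\leq1$. Therefore $\Rep(G^k)\to\loc_k(X)$ is fully faithful and its essential image is closed under extensions. The image contains all pullbacks from $B$. Every local system on $X$ comes from some $X_i$, so the functor is essentially surjective by Lemma \ref{fibre}. Hence $\phi$ is an isomorphism.

If $\Pi=1$, we choose $B_H$, and thus $B$, aspherical. Then the displayed groups vanish for all $q>0$, and $X$ is aspherical by Lemma \ref{crit}.
\end{proof}

\begin{ex}
For algebraic $G$, condition (A2) forces $X^*(G)=0$ and $Y(G)=0$. So a connected algebraic $\QQ$-group is the proalgebraic fundamental group of a continuum if and only if it is simply connected and equal to its derived group. The commutative admissible groups are the groups $A_V\times T_V$. For $V=F^\times/\mu_F$ with $F$ algebraically closed, this is the group $\pi(X_F)$ computed in \cite[Section 5]{DW}.
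\end{ex}

\subsection{Central extensions and semidirect products}

Every connected group becomes admissible after a central extension.

\begin{cor}\label{central}
Let $G$ be a connected $\QQ$-group with an action of a profinite group $\Pi$. There are a discrete $\QQ[\Pi]$-module $V$ and a $\Pi$-continuum $X$ such that, equivariantly and for all $k$,
\[
\pi_k(X)\cong\tG^k\times(A_V)_k ,
\]
where $\tG^k$ is an extension of $G_k$ by a central subgroup of multiplicative type. If $\Pi=1$, one can take $X$ aspherical. If moreover $X^*(G)$ is countable, one can take $V=\QQ$.
\end{cor}
\begin{proof}
Let $L/\QQ$ be a finite Galois extension. Taking valuations above the completely split primes shows that $L^\times\otimes\QQ$ contains the regular representation of $\gal(L/\QQ)$ infinitely often. So every discrete $\QQ[\gal_\QQ]$-module of countable dimension embeds into $\oQ^\times\otimes\QQ$. This applies to the module $C$ of locally constant functions $\gal_\QQ\to\QQ$.

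Let $Z$ be the connected centre of $R$, and let $V$ be the $\Pi$-module $X^*(Z)\otimes\QQ$ with trivial Galois action. The map $\chi\mapsto(\sigma\mapsto\sigma\chi)$ gives a $\Pi\times\gal_\QQ$-equivariant embedding
\[
X^*(Z)\hookrightarrow V\otimes C\hookrightarrow V\otimes_\ZZ\oQ^\times .
\]
If $\Pi=1$ and $X^*(G)$ is countable, there is such an embedding already for $V=\QQ$. In either case put $V'=V\oplus Y(G)$. We have quotient maps $T_{V'}\to T_V\to Z$, which allow us to form
\[
\tG^k=U_k\rtimes(\tH_k\times T^k_{V'}).
\]
The kernel of $\tG^k\to G_k$ is central in $\tH_k\times T^k_{V'}$ and acts trivially on $U_k$. So it is central and of multiplicative type. The group $\tG^\QQ\times A_V$ is $\Pi$-admissible, since its space of additive characters is $Y(G)\oplus V=V'$. Now apply Proposition \ref{real}.
\end{proof}

To obtain groups which are not connected, embed $\Pi$ as a closed subgroup into a product $E$ of special unitary groups. For a $\Pi$-continuum $X$ let $X_{h\Pi}$ be the continuum $(X\times E)/\Pi$.

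\begin{lemma}\label{borel}
If $\pi_k(X)$ is connected, then $\pi_k(X_{h\Pi})\cong\pi_k(X)\rtimes\Pi$.
\end{lemma}
\begin{proof}
We have $\pi_k(E)=1$ and $\pi_k(X\times E)=\pi_k(X)$. For open normal subgroups $\Pi'$ of $\Pi$, the spaces $(X\times E)/\Pi'$ are connected Galois coverings of $X_{h\Pi}$. Their limit $X\times E$ has only trivial finite coverings, so they are cofinal. This gives an exact sequence
\[
1\longrightarrow\pi_k(X)\longrightarrow\pi_k(X_{h\Pi})\longrightarrow\Pi\longrightarrow1 .
\]
The base point $x\in X$ gives a subspace $E/\Pi$ of $X_{h\Pi}$ with $\pi_k(E/\Pi)=\Pi$, and hence a splitting. The pullback of a local system on $X_{h\Pi}$ to $X\times E$ comes from a local system $\Eh$ on $X$ with isomorphisms $\tau^*\Eh\cong\Eh$ for $\tau\in\Pi$. On the stalk $\Eh_x$ these isomorphisms give the action of $\Pi$ through the splitting. Since they are morphisms of local systems, conjugation by $\tau$ on $\pi_k(X)$ is the map induced by $\tau\colon X\to X$.
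\end{proof}

\section{The motivic Galois group is not a proalgebraic fundamental group}\label{sec:4}

For a subfield $F$ of $\C$, let $\Gh_F$ be the Tannakian dual of the category of mixed motives over $F$ with its Betti fibre functor. One may use Jannsen's category \cite[\S 4]{J}, as in \cite{DW}, or Nori's \cite[Chapters 9 and 10]{HMS}. Motives with coefficients in $k$ are the finite dimensional representations of $\Gh_{F,k}$.

In both categories there is a weight filtration and the pure objects are semisimple. So in a Levi decomposition $\Gh_F=U\rtimes R$, the group $R$ is the group of pure motives. It has a central weight cocharacter $w$, which has no non-zero invariants on the Lie algebra of any $R$-equivariant algebraic quotient of $U$. It follows that $Y(\Gh_F^0)=0$ and $Y(\Gh_F)=0$. The Tate motive defines a character $t$ with $t\circ w\neq1$.

\begin{theo}\label{nogo}
Let $G$ be a $k$-group with $Y(G)=0$ which admits morphisms $w\colon\GG_m\to G$ and $t\colon G\to\GG_m$ with $t\circ w\neq1$. Then there is no connected topological space $X$ with $\pi_k(X)\cong G$. In particular, this holds for $\Gh_{F,k}$, for $\Gh_{F,k}^0$ and for their reductive quotients, for all $F$ and $k$.
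\end{theo}
\begin{proof}
Suppose $G=\pi_k(X)$. For finite extensions $k'/k$, Lemma \ref{basic}~(i) and composition with $w$ give compatible homomorphisms
\[
\deg\colon H^1(X,k'^\times)=\Hom(G_{k'},\GG_m)\longrightarrow\ZZ .
\]
We show that $\deg t=0$, which is a contradiction. Let $\mu$ be the torsion subgroup of $k^\times$.

Assume first that $[k:\QQ]$ is infinite. Then $\dim_\QQ k=|k|$, so the torsion-free group $k^\times/\mu$ embeds into the additive group of $k$. Since $X$ is connected, $H^1(X,-)$ preserves injections of constant sheaves. Hence $H^1(X,k^\times/\mu)\subseteq H^1(X,k)=Y(G)=0$, and $t$ comes from a class $t'\in H^1(X,\mu)$. This group is a $\widehat\ZZ$-module. The homomorphism $\widehat\ZZ\to\ZZ$, $a\mapsto\deg(at')$ vanishes, because $\widehat\ZZ$ is the product of a $2$-divisible and a $3$-divisible group. So $\deg t=0$.

Now let $k$ be a number field. Then $k^\times$ is the product of the finite group $\mu$ and a free abelian group with basis $(a_n)_{n\in\nn}$. For $m\in\ZZ^\nn$ let $f_m$ be the endomorphism of $k^\times$ which kills $\mu$ and sends $a_n$ to $a_n^{m_n}$. Consider the homomorphism
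\[
\psi\colon\ZZ^\nn\longrightarrow\ZZ,\qquad m\longmapsto\deg(f_{m*}t).
\]
Suppose that $m$ has finite support and let $r\geq1$. Then $f_m$ is an $r$-th power in $\Hom(k^\times,k'^\times)$ for some finite extension $k'/k$, so $r$ divides $\psi(m)$. Hence $\psi(m)=0$. We conclude by Specker's classical argument. Any $m$ can be written as $m_n=2^nb_n+3^nc_n$. The value of $\psi$ on $(2^nb_n)_n$ is divisible by all powers of $2$, hence zero, and similarly for $(3^nc_n)_n$. Thus $\psi=0$. For $m=(1,1,\ldots)$ the classes $t$ and $f_{m*}t$ differ by a class of finite order, so $\deg t=0$.
\end{proof}

For real coefficients there is a further obstruction, which lies outside the identity component.

\begin{prop}\label{realobs}
If $k\subseteq\RR$ and $X$ is a continuum, there is no quotient map $\pi_k(X)\to\Gh_{\QQ,k}$.
\end{prop}
\begin{proof}
An algebraic quotient of $\pi_k(X)$ is a quotient of $\pi_1(K)^{\alg}$ for a finite complex $K$, so its $k$-points are Zariski dense. Let $M$ be the first homology of the Jacobian of $y^2=x^5-1$, with its polarization $\psi$. The image $L$ of $\Gh_\QQ$ in $\mathrm{GL}(M)$ consists of similitudes of $\psi$. The field $E=\QQ(\mu_5)$ is an Artin submotive of $M\otimes M^\vee$, and conjugation gives a quotient map $L\to\gal(E/\QQ)\cong\ZZ/4$.

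Suppose that $g\in L(\RR)$ maps to a generator. Under $E\otimes\RR\cong\C\times\C$, the space $M_\RR$ is the $\psi$-orthogonal sum of two complex lines. The element $g^2$ acts antilinearly on each of them, so it multiplies $\psi$ by a negative number. But this number is the square of the multiplier of $g$. Hence no such $g$ exists and $L(\RR)$ is not Zariski dense.
\end{proof}

\section{Mixed motives as local systems}\label{sec:5}

In this section we apply the results of Section \ref{sec:3} to motivic Galois groups.

\subsection{Algebraically closed fields}

Let $\Sigma=[\GG_a]=\QQ\backslash\Ad$ be the solenoid. By Proposition \ref{unip} we have $\pi(\Sigma)=\GG_a\times T_\QQ$.

\begin{theo}\label{closed}
Let $F\subset\C$ be a countable algebraically closed field and put $G=\Gh_F^0$. There is an aspherical continuum $\Xh$ with a map to $\Sigma$ such that the following holds for every $k$.
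\begin{enumerate}[\rm(i)]
\item There is a central extension
\[
1\longrightarrow\GG_a\times D\longrightarrow\pi_k(\Xh)\longrightarrow G_k\longrightarrow1
\]
with $D$ of multiplicative type. In particular, $M\mapsto\Lh_M$ identifies $\Rep(G_k)$ with a full tensor subcategory of $\loc_k(\Xh)$ which is closed under subquotients.
\item For $M\in\Rep(G_k)$ and all $q$ there is a natural isomorphism
\[
H^q(\Xh,\Lh_M)\cong H^q(G_k,M)\oplus H^{q-1}(G_k,M).
\]
\item The fibre $\Xh_0$ over $0\in\Sigma$ contains $[U]$ and maps onto the Kucharczyk--Scholze space $X_F$. On $[U]$ this map is induced by the morphism from $U$ to the unipotent part of $\pi(X_F)$ constructed in \cite[Section 5]{DW}.
\end{enumerate}
\end{theo}
\begin{proof}
The category of motives over $F$ is generated by countably many objects, so $X^*(G)$ is countable. Let $\Xh$ be the space of Corollary \ref{central} for $\Pi=1$ and $V=\QQ$. Then $\pi_k(\Xh)=\tG^k\times\GG_a$, which gives (i). Groups of multiplicative type have no higher cohomology, so $H^*(\tG^k,M)=H^*(G_k,M)$. The cohomology of $\GG_a$ with trivial coefficients is $k$ in degrees $0$ and $1$ and zero otherwise. Asphericity and the K\"unneth formula give (ii).

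For (iii) we go through Section \ref{constr}, using algebraic quotients of $\tG^\QQ\times\GG_a$ which are products with second factor $\GG_a$. Since $Y(G)=0$, we have $N_i=\GG_a$, and $W_i$ is the image of $U$. Thus
\[
B=B_{\tH}\times\Sigma\qquad\text{and}\qquad X_i=R_i(\QQ)\backslash(P_i\times[W_i]).
\]
This defines $\Xh\to\Sigma$, and the fibre of $\Xh\to B$ over the base point is $[U]$. Let $H_i\subseteq R_i$ be the image of $\tH$. Over $B_{\tH}\times\{0\}$, the torsors $P_i$ are induced from a projective system of pointed $H_i(\QQ)$-torsors $P_i'$. Hence
\[
\Xh_0=\varprojlim H_i(\QQ)\backslash(P'_i\times[W_i]).
\]
By \cite[Section 5]{DW}, the Kummer motives embed $F^\times/\mu_F$ into an eigenspace of $R$ in $Y(U)$. Dually we get a quotient map $U\to A=A_{F^\times/\mu_F}$ which is invariant under $\tH$. So the surjection $[U]\to[A]$ extends to $\Xh_0$. Finally, $[A]$ is the Pontrjagin dual of $F^\times/\mu_F$, which is homeomorphic to $X_F$ by the same reference.
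\end{proof}

For uncountable $F$, Corollary \ref{central} still realizes a central extension of $\Gh_F^0$, with $A_V$ in place of $\GG_a$.

\begin{rem}
The space $\Xh$ is as small as possible in the following sense. We have $\pi(\Xh)=U\rtimes(\tH\times\pi(\Sigma))$. Let $X$ be any continuum with a quotient map $\pi(X)^0\to G$. Then $\pi(X)^0$ is admissible and has a non-trivial character, so it has a non-trivial additive character. By \eqref{form} it has $\tH\times\pi(\Sigma)$ as a quotient, and its unipotent radical maps onto $U$.
\end{rem}

\begin{rem}
The group $\pi(\Sigma)$ is the identity component of $\ZZ^{\alg}$. So passing from $G$ to $\pi(\Xh)$ resembles passing from the motivic Galois group of a finite field to its Weil group. Accordingly, the formula in (ii) has the same shape as Geisser's formula for rational Weil-\'etale cohomology \cite{G}.
\end{rem}

\subsection{Algebraic extensions of the rationals}

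Let $\Mh$ be the category of mixed motives over $\QQ$, or a Tannakian subcategory containing the Artin motives and the Tate motive. Let $\Gh=U\rtimes R$ be its Tannakian dual. For $F\subseteq\oQ$ we now write $\Gh_F$ for the preimage of $\gal_F$ in $\Gh$. If $\Mh$ is the whole category, this agrees with the previous notation. We make the following assumption.
\begin{enumerate}
\item[(S)] The group $\Gh_{\oQ}$ is connected and $X^*(\Gh_{\oQ})$ is a free abelian group.
\end{enumerate}
From now on we denote this group by $\Gh^0$ and write base change to $\oQ$ as $-\otimes\oQ$.

Condition (S) holds if the Hodge realization is fully faithful on the pure motives over $\oQ$ which come from $\Mh$. For then their group is a Mumford--Tate group, and its characters are characters of the Serre group. These lie in the free abelian group of locally constant functions $\gal_\QQ\to\ZZ$. So (S) follows from the Hodge conjecture. By \cite{De} and \cite{A}, it holds unconditionally for the category of all mixed motives whose graded pieces lie in the Tannakian category generated by abelian varieties and Artin motives.

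Put $\Pi=\gal_\QQ$ and let $c\in\Pi$ be complex conjugation. We will split $\Gh\otimes\oQ\to\Pi$ by means of the following lemma.

\begin{lemma}\label{tate}
Let $1\to K\to E\to\Pi\to1$ be an extension of $\oQ$-groups with $K$ connected, reductive and algebraic. Let $\tilde c\in E(\oQ)$ be an element of order two above $c$. Then there is a section $s\colon\Pi\to E$ with $s(c)=\tilde c$.
\end{lemma}
\begin{proof}
By \cite[Theorem 7.5]{St}, the element $\tilde c$ normalizes a Borel subgroup of $K$ and a maximal torus in it. All such pairs are conjugate under $K$. Replacing $E$ by the normalizer of the pair, we may assume that $K$ is a torus.

For a discrete $\Pi$-module $M$, let $D^r(M)$ be the relative cohomology in the long exact sequence
\[
\cdots\to H^{r-1}(\Pi,M)\to H^{r-1}(\langle c\rangle,M)\to D^r(M)\to H^r(\Pi,M)\to H^r(\langle c\rangle,M)\to\cdots .
\]
If $M$ is a $\QQ$-vector space, then $D^r(M)=0$ for $r\geq2$. If $M$ is torsion, restriction to $\langle c\rangle$ is surjective in degree $2$ and bijective in higher degrees \cite[I, 4.10 and 4.16]{Mi}, so $D^r(M)=0$ for $r\geq3$. It follows that $D^4$ vanishes on lattices.

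Let $P$ be the permutation lattice attached to a number field $L$. By Tate's theorem $H^3(\Pi,P)=H^3(\gal_L,\ZZ)=0$, see \cite[I, 4.17]{Mi}. In degree $2$, restriction is the map $\Hom(\gal_L,\QQ/\ZZ)\to\bigoplus_{v\text{ real}}\ZZ/2$. It is surjective because $L$ has elements with arbitrary signs. Hence $D^3(P)=0$. Every lattice $M$ is a quotient of a sum of such $P$ by a lattice, so $D^3(M)=0$. Therefore $D^2(M\otimes\QQ/\ZZ)=0$.

Take for $M$ the cocharacter lattice of $K$, on which $\Pi$ acts by conjugation. Then $K(\oQ)$ is the direct sum of $M\otimes\QQ/\ZZ$ and a $\QQ$-vector space, so $D^2(K(\oQ))=0$. The extension $E$ is inflated from a finite quotient of $\Pi$ and has a class in $H^2(\Pi,K(\oQ))$. This class vanishes on $\langle c\rangle$, so it vanishes, and a section $s$ exists. The difference between $s(c)$ and $\tilde c$ is a $1$-cocycle of $\langle c\rangle$. It extends to $\Pi$ because restriction is surjective on $H^1$, and we modify $s$ by the extension.
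\end{proof}

\begin{theo}\label{arith}
Assume {\rm(S)}. There are continua $\Xh_F$ for all fields $F\subseteq\oQ$, with compatible maps $\Xh_{F'}\to\Xh_F$ for $F\subseteq F'$, such that the following holds for every $k\supseteq\oQ$.
\begin{enumerate}[\rm(i)]
\item We have $\pi_1^{\et}(\Xh_F)=\gal_F$. The connected finite coverings of $\Xh_F$ are the $\Xh_{F'}$ with $F'/F$ finite.
\item There is a quotient map $\pi_k(\Xh_F)\to\Gh_{F,k}$ over $\gal_F$. Thus the motives over $F$ form a full tensor subcategory of $\loc_k(\Xh_F)$ which is closed under subquotients.
\item If $M\in\Rep(\Gh_{F,k})$ has no non-zero Artin submotive, then
\[
\Ext^1_{\Gh_{F,k}}(k,M)\xrightarrow{\sim}H^1(\Xh_F,\Lh_M).
\]
\end{enumerate}
\end{theo}
\begin{proof}
\emph{Step 1: a splitting over $\oQ$.} Since $\Mh$ is countably generated, $R$ is the limit of a tower of algebraic quotients, the first of which we take to be trivial. Let $R^0=K_0\supseteq K_1\supseteq\cdots$ be the identity components of the kernels. Then $R^0/K_n$ is algebraic. Indeed, it is connected, reductive and of finite dimension. So its derived group is a quotient of a simply connected algebraic group, and its character group is a subgroup of finite rank of the free group $X^*(\Gh^0)$, hence finitely generated.

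Complex conjugation on Betti cohomology defines an element of order two in $(\Gh/U)(\QQ)=R(\QQ)$ above $c$. We construct compatible sections $s_n\colon\Pi\to(R/K_n)\otimes\oQ$ which send $c$ to the image of this element. Let $s_0$ be the identity. Given $s_n$, apply Lemma \ref{tate} to the pullback of $R/K_{n+1}\to R/K_n$ along $s_n$. In the limit we obtain
\[
\Gh\otimes\oQ=(\Gh^0\otimes\oQ)\rtimes\Pi .
\]
The group $R/K_n$ embeds into the product of $\Pi$ and an algebraic group, and the image of $s_n$ in the latter is finite. So $s_n$ is defined over a number field $E_n\subset\oQ$. We may assume $E_n\subseteq E_{n+1}$.

\emph{Step 2: restriction of scalars.} Let $J_n$ be the smallest closed normal subgroup of $\Gh$ containing $K_n$. It is connected and $Y(J_n)=0$. Indeed, its identity component and the intersection of the kernels of its additive characters are normal in $\Gh$ and contain $K_n$. Put $G_n=\Gh^0/J_n$. Every algebraic quotient of $\Gh$ kills some $K_n$, so $\Gh^0=\varprojlim G_n$. The group $G_0$ is unipotent, hence trivial because $Y(\Gh^0)=0$.

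For a $\QQ$-group $L$ and a number field $E$, write $L^E=\Res_{E/\QQ}(L\otimes E)$. Through $s_n$, the group $\Pi$ acts on $G_n^{E_n}$. We define $\Pi$-stable subgroups $G'_n\subseteq G_n^{E_n}$ inductively. Put $G'_0=1$, and let $G'_{n+1}$ be the preimage of $G'_n\subseteq G_n^{E_{n+1}}$ in $G_{n+1}^{E_{n+1}}$. We have exact sequences
\begin{equation}\label{tower}
1\longrightarrow(J_n/J_{n+1})^{E_{n+1}}\longrightarrow G'_{n+1}\longrightarrow G'_n\longrightarrow1 .
\end{equation}
So $G'=\varprojlim G'_n$ is a connected $\QQ$-group with an action of $\Pi$. The inclusions $E_n\subset\oQ$ give compatible equivariant morphisms $G'_n\otimes\oQ\to G_n\otimes\oQ$. Over $\oQ$, the left term of \eqref{tower} is a product of copies of $J_n/J_{n+1}$, and on it the morphism is the projection to one factor. By induction and passage to the limit, $G'\otimes\oQ\to\Gh^0\otimes\oQ$ is a quotient map. Its kernel is a limit of successive extensions of the groups $(J_n/J_{n+1})\otimes\oQ$, so it has no non-zero additive characters.

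\emph{Step 3: the spaces.} Apply Corollary \ref{central} to $G'$, and let $X$ be the resulting $\Pi$-continuum. For $k\supseteq\oQ$ we have $\pi_k(X)=G''\times(A_V)_k$, with an equivariant quotient map $G''\to\Gh^0_k$ whose kernel $J$ satisfies $Y(J)=0$. Put $\Xh_F=X_{h\gal_F}$, using the same product of special unitary groups for all $F$. Lemma \ref{borel} gives
\[
\pi_k(\Xh_F)=(G''\times(A_V)_k)\rtimes\gal_F\longrightarrow\Gh_k^0\rtimes\gal_F=\Gh_{F,k}.
\]
This proves (i) and (ii). The kernel $J\times(A_V)_k$ has $V\otimes k$ as its space of additive characters. So the inflation-restriction sequence and Lemma \ref{crit} give an exact sequence
\[
0\longrightarrow H^1(\Gh_{F,k},M)\longrightarrow H^1(\Xh_F,\Lh_M)\longrightarrow(V\otimes_\QQ M)^{\Gh_{F,k}} .
\]
The group $\Gh^0_k$ acts trivially on $V$, and its invariants in $M$ form the largest Artin submotive. This proves (iii).
\end{proof}

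By Proposition \ref{realobs}, assertion (ii) cannot hold with rational or real coefficients for all motives over $\QQ$. The restriction of scalars in Step 2 adds conjugate copies of parts of $\Gh^0$ to the kernel. For pure motives over the fields considered by Kucharczyk and Scholze, it can be avoided.

\begin{prop}
Assume that $\Mh$ consists of direct sums of pure motives and satisfies {\rm(S)}, and let $\QQ(\mu_\infty)\subseteq F\subseteq\oQ$. There is a continuum $X$ with $\pi_1^{\et}(X)=\gal_F$ and, for all $k\supseteq\oQ$, a quotient map $\pi_k(X)\to\Gh_{F,k}$ whose kernel is a central subgroup of $\pi_k(X)^0$.
\end{prop}
\begin{proof}
Choose a pinning of $\Gh^0\otimes\oQ$, that is, of each simple factor of its adjoint group. Its stabilizer in $\Gh_F\otimes\oQ$ is an extension of $\gal_F$ by the centre of $\Gh^0\otimes\oQ$. It is the limit of a tower of extensions, starting with $\gal_F$, with diagonalizable algebraic kernels $D$. Since $\gal_F$ has cohomological dimension at most one, $H^2(\gal_F,D(\oQ))=0$ for every action. So the stabilizer splits, and $\Gh_F\otimes\oQ=(\Gh^0\otimes\oQ)\rtimes\gal_F$ with an action preserving the pinning. Such an action is defined over $\QQ$ on the split form of $\Gh^0\otimes\oQ$. Apply Corollary \ref{central} and Lemma \ref{borel} to the split form.
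\end{proof}

\end{document}
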